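# One move suffices: circle actions on oriented 6-manifolds with isolated fixed points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jang proved that a circle action with isolated fixed points on a closed oriented 6-manifold can be made fixed point free by equivariant connected sums with itself, with $\mathbb{CP}^3$, and with two threefolds $Z_1$, $Z_2$. He also gave versions of this theorem for fixed point data and for multigraphs. We give a short proof of all three statements, based on a single local move. The proof uses no index theorem, and it shows that $Z_1$ is the only summand needed.

## 1. Introduction

### Notation

An *$S^1$-manifold* is a closed oriented smooth manifold with a smooth circle action that has finitely many fixed points. Let $\mathbb C_a$ be $\mathbb C$ with the action $t\cdot z=t^az$.

At a fixed point $p$ of a 6-dimensional $S^1$-manifold $M$, the oriented real representation $T_pM$ has the form
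$$\langle a,b,c\rangle:=\mathbb C_a\oplus\mathbb C_b\oplus\mathbb C_c,\qquad abc\ne0 .$$
We call it the *type* of $p$. The order of the entries is irrelevant, and $\langle -a,b,c\rangle=-\langle a,b,c\rangle$, where the minus sign reverses the orientation. Jang writes $[\pm,a,b,c]$ for $\pm\langle a,b,c\rangle$.

The *weights* at $p$ are $|a|,|b|,|c|$, and the *sign* $\epsilon_M(p)$ is the sign of $abc$. Weights and signs are defined in the same way in other dimensions. The *fixed point data* of $M$ is the multiset of its types. The *isotropy submanifolds* of $M$ are the components of the sets $M^{\mathbb Z_w}$, $w\ge1$.

Two fixed points of opposite types, in one $S^1$-manifold or in two, can be *glued*: remove invariant discs around them and identify the boundary spheres by an equivariant linear isometry. This is the equivariant connected sum. It yields an $S^1$-manifold in which these two fixed points have disappeared and all others keep their types.

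### Previous results

The theorem in question is due to Jang. In [J1] it is stated for manifolds (Theorem 1.2), for multigraphs (Theorem 6.1) and for fixed point data (Theorem 6.2), assuming that the isotropy submanifolds are orientable. This assumption can fail [W]. The published paper [J2] proves the versions for manifolds and for data without it, using sums with $S^6$ in place of self-sums. I know of no other proofs.

Both papers remove the largest weight by matching *both* poles of an isotropy sphere with a model manifold at once. The different configurations require the four models $\mathbb{CP}^3$, $Z_1$, $Z_2$ and $Z_2\sharp\overline{Z_2}$, and the proof in [J1] has nine cases. Both papers use localization in equivariant cohomology and the Atiyah–Singer signature formula.

### Results

Section 2 defines circle actions $Z(l,b,c)$, each with six fixed points, on the blow-up of $\mathbb{CP}^3$ along a line. These are Jang's $Z_1(l,b,c)$. From now on a *model* is one of these, with either orientation.

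**Theorem 1.** *Let $M$ be a connected 6-dimensional $S^1$-manifold. An explicit finite sequence of gluings, each of the current manifold with itself or with a model, turns $M$ into a connected $S^1$-manifold without fixed points.*

For $0<A,B<C$ with $A\neq B$, let $R_C(A,B)$ be the multiset
$$\{\langle A,B,C-B\rangle,\ \langle A,B-A,C-A\rangle,\ \langle A,C-A,C-B\rangle,\ \langle A,A-B,C-B\rangle\}.$$
The operations below are exactly those of [J1, Theorem 6.2].

**Theorem 2.** *The fixed point data of a 6-dimensional $S^1$-manifold can be emptied by an explicit finite sequence of the following operations and their negatives, where $0<A,B<C$.*

1. *Delete two opposite types.*
2. *For $A<B$, replace $\langle A,B,C\rangle$ and $-\langle C-A,C-B,C\rangle$ by $\langle A,B-A,C-A\rangle$ and $-\langle B,B-A,C-B\rangle$.*
3. *For $A\ne B$, replace $\langle A,B,C\rangle$ and $\langle A,C-B,C\rangle$ by $R_C(A,B)$.*
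4. *For $2A\ne C$, replace $\langle A,A,C\rangle$ and $\langle A,C-A,C\rangle$ by $R_C(A,C-A)$.*
5. *For $2A\ne C$, replace $\langle A,A,C\rangle$ and $-\langle C-A,C-A,C\rangle$ by $R_C(A,C-A)$ and $-R_C(C-A,A)$.*

The terms in the third statement are recalled in Section 5.

**Theorem 3.** *Let $M$ be a 6-dimensional $S^1$-manifold with orientable isotropy submanifolds. Then $M$ is described by a multigraph with Property A. Every such multigraph can be emptied by an explicit finite sequence of edge reversals and connected sums, with itself or with the multigraphs of models. Each intermediate multigraph describes an $S^1$-manifold and has Property A.*

Theorems 1, 2 and 3 contain Theorems 1.2, 6.2 and 6.1 of [J1], respectively.

### What is new

- We change *one weight at one fixed point* at a time. This single move (Lemma 4) replaces the case analysis at isotropy spheres.
- Theorems 1 and 3 need only $Z_1$, so they are stronger than the originals. The manifolds $Z_2$ and $Z_2\sharp\overline{Z_2}$ never appear, and $\mathbb{CP}^3$ serves only to recover operation 2 verbatim.
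- No index theorem is used. The identity needed to draw the multigraph, previously obtained from the signature formula, follows from Theorem 1.

The induction on the largest weight and the manifold $Z_1$ are Jang's. Other borrowed ideas are credited where they occur. No result of [J1] or [J2] is assumed.

### Tools

Besides local linearization of actions, we use three standard facts.

**(F1) Localization** [AB, BV]. Let $X$ be an $S^1$-manifold of dimension $2m$. At a fixed point $x$, write $T_xX=\bigoplus\mathbb C_{a_i}$ as an oriented representation, and put $e(x)=\prod a_i$. If $\alpha\in H^{2k}_{S^1}(X;\mathbb Q)$ with $k<m$, then
$$\sum_x \frac{\alpha(x)}{e(x)}=0,$$
where $\alpha(x)\in H^{2k}(BS^1;\mathbb Q)=\mathbb Q$ is the restriction to $x$. We use the class $1$, the first Chern class of an equivariant line bundle (with value $n$ where the fibre is $\mathbb C_n$), and the Pontryagin class $p_1(TX)$ (with value $\sum a_i^2$).

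**(F2) Surfaces** [Au, Chapter I]. A closed connected surface with an effective circle action that has a fixed point is $S^2$ or $\mathbb{RP}^2$, with the standard rotation.

**(F3) Rigidity of representations.** Let $\mathbb Z_w$ act on an oriented vector bundle, preserving the orientation and fixing the connected base pointwise. Then all fibres are isomorphic as oriented $\mathbb Z_w$-representations.

In all three theorems we may treat components separately. We may also divide the circle by the kernel of the action, which only rescales weights, labels and model parameters. So we assume that $M$ is connected and the action is effective. Then **the three weights at each fixed point have greatest common divisor 1**. Our gluings preserve these assumptions.

## 2. The move

For integers $0<b,c<l$ with $b\ne c$, let $Z(l,b,c)$ be
$$\{([z_0:z_1:z_2:z_3],[u:v])\in\mathbb{CP}^3\times\mathbb{CP}^1 : z_2v=z_3u\},$$
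where $t\in S^1$ sends a point to $([t^lz_0:t^bz_1:z_2:t^cz_3],[u:t^cv])$.

This is a $\mathbb{CP}^2$-bundle over $\mathbb{CP}^1$. On the homogeneous coordinates of the fibres over $[1:0]$ and $[0:1]$, the circle acts with exponents $(l,b,0)$ and $(l,b,c)$. Hence there are six fixed points, with the following complex tangent representations, one row for each fibre:
$$
\begin{array}{lll}
\langle l,\ b,\ c\rangle & \langle -l,\ b-l,\ c\rangle & \langle -b,\ l-b,\ c\rangle\\[2pt]
\langle l-c,\ b-c,\ -c\rangle\quad & \langle c-l,\ b-l,\ -c\rangle\quad & \langle c-b,\ l-b,\ -c\rangle .
\end{array}\tag{$*$}
$$
Call the first two points of the first row the *top points*. Their types are $\langle l,b,c\rangle$ and $\langle l,l-b,c\rangle$, and they are the poles of a projective line fixed by $\mathbb Z_l$. The other four points have all weights less than $l$, and their types form $-R_l(c,b)$.

For $0<|b|<l$, let $b^*$ be the other integer in $(-l,l)$ that is congruent to $b$ modulo $l$.

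**Lemma 4 (the flip).** *Let $p$ be a fixed point of type $\delta\langle l,b,c\rangle$, where $\delta=\pm$, $l\ge3$, $0<|b|,|c|<l$ and $\gcd(l,b,c)=1$. Gluing a suitable model at $p$ replaces $p$ by one fixed point of type $\delta\langle l,b^*,c\rangle$ and four fixed points with all weights less than $l$.*

*Proof.* Since $(-b)^*=-b^*$, we may absorb signs into $\delta$ and assume $b,c>0$. Reversing orientations, we may also assume $\delta=+$. We then need a model whose top points have types
$$-\langle l,b,c\rangle\quad\text{and}\quad\langle l,b-l,c\rangle=-\langle l,l-b,c\rangle .$$
If $b\ne c$, take $\overline{Z(l,b,c)}$. If $b=c$, take $\overline{Z(l,l-b,c)}$. The latter is defined, because $l-b=b=c$ would make $l/2>1$ a common divisor of the weights. ∎

We call this *flipping $b$ at $p$*, and we keep the name $p$ for the new point with weight $l$. By symmetry we can also flip $c$.

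## 3. Proof of Theorem 1

Let $l$ be the largest weight of $M$. We lower by two the number of fixed points having weight $l$, without creating a larger weight. Repeating this step removes all fixed points after finitely many gluings.

**Case I: $l$ occurs exactly twice at some fixed point.** (The use of localization here follows [J1, Lemma 8.2].)

The component $F$ of $M^{\mathbb Z_l}$ through this point is 4-dimensional. By maximality of $l$, each fixed point of $F$ has weights $l,l$ along $F$ and a smaller normal weight.

Let $X$ be a component of the orientation double cover of $F$, so $X=F$ if $F$ is orientable. The action lifts to $X$, with $\mathbb Z_l$ acting trivially. The normal bundle of $F$ pulls back to an oriented plane bundle, that is, an equivariant complex line bundle. Let $\mathbb C_{n(x)}$ be its fibre at a fixed point $x$. The image of $x$ in $M$ has type $\epsilon_X(x)\langle l,l,n(x)\rangle$.

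Fix one value $n$ of $n(x)$. By (F3), every $n(x)$ equals $n$ or $n^*$. By (F1),
$$0=\sum_x\epsilon_X(x)\,\bigl(n(x)-n^*\bigr)=(n-n^*)\sum_{n(x)=n}\epsilon_X(x).$$
So two fixed points with $n(x)=n$ have opposite signs in $X$. Their images in $M$ have opposite types. Glue them.

**Case II: $l\le2$ and Case I does not apply.**

Every type is $\pm\langle1,1,1\rangle$ or $\pm\langle2,1,1\rangle$. Let $r$ and $s$ be the numbers of fixed points of these two kinds, counted with signs. Applying (F1) to $1$ and $p_1$ gives $r+s/2=0$ and $3r+3s=0$. Hence $r=s=0$. So there are two fixed points of opposite types having weight $l$. Glue them.

**Case III: $l\ge3$ and Case I does not apply.**

Let $p$ be a fixed point with weight $l$. Since the weights have greatest common divisor 1, the weight $l$ occurs exactly once at $p$. So the component $F$ of $M^{\mathbb Z_l}$ through $p$ is a surface, on which $S^1/\mathbb Z_l$ acts effectively.

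We exclude $F=\mathbb{RP}^2$ as in [J2]. In that case $g=e^{\pi i/l}$ would act on $F$ as a half-turn. Since $M^g\subset M^{\mathbb Z_l}$, the line at infinity would be a 1-dimensional component of $M^g$. This is impossible, because an element of $SO(6)$ has a fixed subspace of even dimension.

By (F2), $F$ is therefore a sphere, with poles $p$ and $q$. Orient it so that $T_pF=\mathbb C_l$ and $T_qF=\mathbb C_{-l}$. Write the oriented normal spaces at $p$ and $q$ as $\mathbb C_b\oplus\mathbb C_c$ and $\mathbb C_{b'}\oplus\mathbb C_{c'}$. All four entries lie in $(-l,l)$.

By (F3), a generator of $\mathbb Z_l$ acts on these spaces by conjugate elements of $SO(4)$. Conjugate elements have the same two rotation angles, up to order and a simultaneous change of sign. Neither change alters the oriented representation $\mathbb C_{b'}\oplus\mathbb C_{c'}$. So we may write the types of $p$ and $q$ as
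$$\langle l,b,c\rangle\quad\text{and}\quad-\langle l,b',c'\rangle,\qquad b'\in\{b,b^*\},\quad c'\in\{c,c^*\}.\tag{$**$}$$
Flip $b$ at $p$ if $b'\ne b$, and flip $c$ at $p$ if $c'\ne c$. Now $p$ and $q$ have opposite types. Glue them. ∎

## 4. Proof of Theorem 2

We record what the steps above do to the fixed point data. Cases I and II perform operation 1.

In Case III, negating both $b$ and $b'$, or both $c$ and $c'$, negates both types in $(**)$. So, up to an overall sign, we may assume $b,c>0$. By the proof of Lemma 4, flipping $b$ in $\langle l,b,c\rangle$ creates the four types $R_l(c,b)$ if $b\neq c$, and $R_l(c,l-c)$ if $b=c$. Take $C=l$.

- With no flip, the step is operation 1.
- With one flip, say of $b$, the point $q$ has type $\langle l,l-b,c\rangle$. The step is operation 3 if $b\ne c$, and operation 4 if $b=c$.
- With two flips and $b=c$, the point $q$ has type $-\langle l,l-b,l-b\rangle$. The first flip creates $R_l(b,l-b)$ and leaves $p$ with type $-\langle l,b,l-b\rangle$. The second creates $-R_l(l-b,b)$. The step is operation 5.

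There remain two flips with $b\neq c$, say $b<c$. Here $q$ has type $-\langle l,l-b,l-c\rangle$. To obtain Jang's operation, replace the two flips by a sum with $\overline{\mathbb{CP}^3}$, on which the circle acts with exponents $(0,b,c,l)$. Its types are
$$-\langle b,c,l\rangle,\quad\langle b,c-b,l-b\rangle,\quad-\langle c,c-b,l-c\rangle,\quad\langle l,l-b,l-c\rangle .$$
Gluing the first point to $p$ and the last to $q$ performs operation 2. The two remaining points have all weights less than $l$, so the induction continues as before. ∎

## 5. Proof of Theorem 3

We recall the definitions of [J1]. A *multigraph* has signs on its vertices and nonzero integer labels on its edges. *Reversing* an edge negates its label and the signs of both its ends. We use reversals only to make labels positive, and we state the other definitions for positive labels.

A multigraph *describes $M$ and has Property A* if the following hold.

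- Its vertices are the fixed points, with their signs, and the labels at each vertex are its weights.
- The ends of each edge labelled $w$ lie in one component $F$ of $M^{\mathbb Z_w}$ and have opposite signs $\epsilon_F$. This does not depend on the orientation chosen for $F$.

We call such a multigraph a *graph of $M$*.

Let $p,q$ be vertices with equal labels and opposite signs. The *connected sum* at $p,q$ deletes these vertices and all edges between them. It pairs the remaining edges $pr$ and $qr'$ by label, and replaces each pair by an edge $rr'$ with that label. It is *allowed* only if no vertex is joined to both $p$ and $q$ by edges with the same label. A sum of two multigraphs is a sum within their disjoint union.

### 5.1. The graph of a model

In $Z=Z(l,b,c)$, any two points in the same row or column of $(*)$ are the poles of an invariant projective line. These nine lines, labelled by their weights, form a triangular prism. This is Jang's multigraph for $Z_1$ [J1, Example 7.2], with the edge labelled $c-b$ reversed if that label is negative. The isotropy submanifolds of $Z$ are complex, hence orientable.

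We check Property A. By $(*)$, along an edge labelled $w$ the tangent entry $\pm w$ changes sign, and each of the other two entries changes by $0$ or $\pm w$. Two nonzero multiples of $w$ that differ by at most $w$ have the same sign. Hence the product of the entries divisible by $w$ changes sign along the edge. The sign of this product is $\epsilon_F$, so Property A holds.

### 5.2. Existence of a graph

For an $S^1$-manifold $X$, put
$$\beta(X)=\sum_x\epsilon_X(x)\cdot(\text{multiplicity of the weight 1 at }x).$$
We claim that $\beta(X)=0$ if $\dim X\in\{2,4,6\}$. This identity is known in all dimensions from the signature formula [M, J0]. We deduce it from Theorem 1 instead.

The number $\beta$ is additive under disjoint union and unchanged by gluing. It vanishes on models, because their edges labelled 1 join vertices of opposite signs. So Theorem 1 gives $\beta=0$ in dimension 6.

For lower dimensions, use the classical twisted product $X'=S^3\times_{S^1}X$ (compare [CF]), with the action
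$$t\cdot[z_1,z_2,x]=[tz_1,t^3z_2,x].$$
This is an $X$-bundle over $S^2$. The circle acts with weight 2 on the base, by the given action on the fibre over one pole, and by its cube on the fibre over the other. So the weight 1 occurs only along the first fibre, and $\beta(X')=\pm\beta(X)$. The claim follows in dimension 4, and then in dimension 2.

Now draw the edges as in [J0]. For each $w$ and each component $F$ of $M^{\mathbb Z_w}$ of positive dimension, apply the claim to the action of $S^1/\mathbb Z_w$ on $F$. It says that the weight $w$ occurs equally often at points with $\epsilon_F=+$ and at points with $\epsilon_F=-$. Matching these occurrences by edges labelled $w$ gives a graph of $M$.

### 5.3. Gluing graphs

Call two fixed points of opposite types *compatible* if they have opposite signs in every isotropy submanifold that contains both.

**Lemma 5.** *Let $N$ be a 6-dimensional $S^1$-manifold, possibly disconnected, with orientable isotropy submanifolds and a graph $\Gamma$. Let $N'$ be obtained by gluing compatible points $p,q$. Then $N'$ has orientable isotropy submanifolds, and the sum of $\Gamma$ at $p,q$ is allowed and is a graph of $N'$.*

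*Proof.* If $w$ divides no weight at $p$, then $N^{\mathbb Z_w}$ merely loses two isolated points. Otherwise, compatibility lets us orient $N^{\mathbb Z_w}$ so that $p$ and $q$ have opposite signs in it. Then $(N')^{\mathbb Z_w}$ is obtained by gluing $N^{\mathbb Z_w}$ at $p,q$. It inherits an orientation, the remaining signs are unchanged, and no component is split.

Let $pr$ and $qr'$ be edges labelled $w$, with $r,r'\notin\{p,q\}$. By Property A, $r$ and $r'$ have opposite signs in $N^{\mathbb Z_w}$. In particular $r\ne r'$, so the sum is allowed. After gluing, $r$ and $r'$ lie in one component of $(N')^{\mathbb Z_w}$, so the new edge has Property A. ∎

### 5.4. The reduction

Run the procedure of Section 3 with one extra rule.

> In Case III, suppose that just before the last gluing the types are $\pm\langle l,b,c\rangle$, with $l$ odd and $b,c$ even. Then first flip $b$ at both $p$ and $q$.

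The types remain opposite, and $b^*$ is odd. Flips keep $p$ and $q$ as the poles of a sphere $F$ fixed by $\mathbb Z_l$, since the top points of a model are joined by such a sphere.

By Lemma 5 and §5.1, it suffices to show that every pair we glue is compatible. When a model is attached, the two points lie in different components, so there is nothing to check.

Consider a self-gluing at $p,q$, and let $M$ denote the current manifold. Suppose that $p$ and $q$ have equal signs in an oriented component $G$ of $M^{\mathbb Z_w}$. Then $\dim G\ne6$, since the types are opposite. Also $\dim G\neq2$, since the poles of a sphere have opposite signs. So $\dim G=4$ and $w>1$.

As the types are opposite, the oriented normal planes of $G$ at $p$ and $q$ are $\mathbb C_n$ and $\mathbb C_{-n}$ for some $n$. By (F3), $w$ divides $2n$. Since $w$ divides the other two weights, it is coprime to $n$. Hence $w=2$, and exactly two weights at $p$ are even.

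In Case I this forces $G=F$, in which the two signs were chosen to be opposite. In Case II no point has two even weights.

In Case III the extra rule forces $l$ to be even, so $F\subset G$. Write $T_pG=\mathbb C_l\oplus\mathbb C_m$. Since the signs in $G$ are equal, $T_qG=\mathbb C_{-l}\oplus\mathbb C_{-m}$. Apply (F3) over $F$ to the normal bundles of $F$ in $G$ and of $G$ in $M$. This gives $m\equiv-m$ and $n\equiv-n\pmod l$. So $l/2>1$ divides all three weights, a contradiction.

Thus each gluing of manifolds is matched by an allowed sum of their graphs. The last manifold has no fixed points, so the last graph is empty. ∎

**Remark.** Opposite types alone do not imply compatibility. Let the circle act on $\mathbb P(\mathcal O\oplus\mathcal O(1))\times\mathbb{CP}^1$ with weight 2 on the base and on the last factor, and with exponents $\pm1$ on the fibres of $\mathcal O(1)$ over the poles. One component of the $\mathbb Z_2$-fixed set contains points with complex tangent representations $\langle2,2,1\rangle$ and $\langle-2,-2,-1\rangle$. They have opposite types but equal signs in that component, and spheres of weight 2 join both of them to a third fixed point. Lemma 4.9 of [J1] overlooks this configuration, which is why we verify compatibility in §5.4.
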